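\documentclass[12pt]{article}
\title{The range of validity of the local limit of unicellular maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{open}{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\pat}{\mathfrak e}
\newcommand{\Tinf}{T^\infty}
\newcommand{\Geom}{\operatorname{Geom}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\pc}{p_{\mathrm{cyc}}}
\newcommand{\fd}{\mathsf d}
\newcommand{\fn}{\mathsf n}
\newcommand{\fs}{\mathsf s}

\begin{document}
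\maketitle

\begin{abstract}
We determine, in every genus, the radii at which a ball in a uniform unicellular map can be coupled with a ball in a geometric Galton-Watson tree conditioned to survive. We find the order of the total variation distance for all sizes, genera and radii, and its limiting profile whenever the genus diverges. When the genus is proportional to the number $n$ of edges, the tree approximation breaks down at volume $\sqrt n$, and we construct an explicit model with cycles that remains accurate up to volume $o(n)$.
\end{abstract}

\section{Introduction}

Angel, Chapuy, Curien and Ray \cite{ACCR} proved that a uniform unicellular map with $n$ edges and genus $(\theta+o(1))n$, where $\theta<1/2$, converges locally to a geometric Galton-Watson tree conditioned to survive. Their theorem concerns balls of fixed radius, and they asked for a quantitative version, in particular for a coupling up to radius $o(\log n)$ \cite[Question 2]{ACCR}. The purpose of this paper is to find exactly how far the approximation holds, with no assumption on the genus.
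\medskip

Local limits of random maps go back to \cite{AS,BS}, and for unicellular maps several results reach beyond bounded distances. In genus $0$ the map is a plane tree, and total variation convergence is known up to radius $o(\sqrt n)$ \cite[Theorem 5]{Ker}. In linear genus, Ray \cite{Ray} showed that the ball of radius $\varepsilon\log n$ is a tree with high probability for some small $\varepsilon>0$, guided by a birthday heuristic at volume $\sqrt n$. Janson and Louf \cite{JL1,JL2} found the law of the shortest cycles. For genus $1\ll g\ll n$, Curien, Kortchemski and Marzouk \cite{CKM} obtained a Gromov-Hausdorff limit at the scale $\sqrt{n/g}$. The asymptotic enumeration of \cite{ACCR} was extended to nearly all genera in \cite{EFLW}. We know of no earlier total variation estimate at a growing radius in high genus.

A {\bf unicellular map} is a map with a single face on a compact orientable surface. Maps are rooted at a half-edge. For $n\ge1$ and $0\le g\le n/2$, let $U_{g,n}$ be uniform in the set $\cU_{g,n}$ of unicellular maps of genus $g$ with $n$ edges. It has $s=n+1-2g$ vertices. For $r\ge1$, the ball $B_r(m)$ is the rooted map formed by the edges of $m$ having an endpoint at distance less than $r$ from the root vertex. Define $\gamma\ge0$ and three further parameters by
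\begin{equation}\label{eq:param}
\frac{\sinh\gamma}{\gamma}=\frac{n+1}{s},\qquad \mu=e^\gamma,\qquad
\xi=\frac1{1+\mu},\qquad \beta=1-2\xi=\tanh\frac\gamma2,
\end{equation}
with $\gamma=0$ if $g=0$. Let $\Geom(p)$ be a geometric variable on $\{1,2,\dots\}$ with mean $1/p$. Let $T_\xi$ be the Galton-Watson tree with offspring law $\Geom(\xi)-1$, whose mean is $\mu$, and let $\Tinf_\xi$ be this tree conditioned to survive (Kesten's size-biased tree if $\xi=1/2$). We study
\[
\delta=\dTV\big(B_r(U_{g,n}),B_r(\Tinf_\xi)\big)
\qquad\text{and}\qquad
\pc=\P\big(B_r(U_{g,n})\text{ is not a tree}\big).
\]
Clearly $\pc\le\delta$. Set
\[
H_r=1+\mu+\dots+\mu^r,\qquad
\lambda=\frac{(1+\mu)H_r^2}{4n},\qquad
\Phi(\lambda)=1-\int_0^\infty e^{-x-\lambda x^2}\,dx .
\]

\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ such that the following hold for all $n\ge1$, $0\le g\le n/2$ and $r\ge1$.
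\begin{enumerate}
\item[(i)] $c\min(1,\lambda)\le\delta\le C\lambda$.
\item[(ii)] Both $\delta$ and $\pc$ differ from $\Phi(\lambda)$ by at most $C\lambda\mu^{-r/2}$.
\item[(iii)] Along any sequence of triples $(n,g,r)$ with $\lambda\to\infty$ we have $\delta\to1$. Along any sequence with $g\to\infty$, both $\delta$ and $\pc$ equal $\Phi(\lambda)+o(1)$.
\end{enumerate}
\end{thm}

In particular, the two balls can be made equal with high probability if and only if $\lambda\to0$. The threshold is at
\begin{itemize}
\item $r\asymp\sqrt n$ if $g$ is bounded;
\item $r\sim\sqrt{n/(48g)}\,\log g$ if $1\ll g\ll n$;
\item $r=\frac12\log_\mu n+O(1)$ if $g/n\to\theta\in(0,1/2)$.
\end{itemize}
If $g/n\to1/2$, a ball of fixed radius $r$ can be coupled exactly when $s\gg n^{2r/(2r+1)}\log n$.

The question in \cite{ACCR} is phrased with the limiting parameters $\mu_\theta,\xi_\theta,\beta_\theta$, obtained by putting $1/(1-2\theta)$ in place of $(n+1)/s$ in \eqref{eq:param}. The answer then depends on how fast $g/n$ converges.

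\begin{corollary}\label{cor:theta}
Assume $g_n/n\to\theta\in(0,1/2)$. The balls $B_{r_n}(U_{g_n,n})$ and $B_{r_n}(\Tinf_{\xi_\theta})$ can be coupled to agree with probability tending to $1$ if and only if
\[
\mu_\theta^{r_n}\big(n^{-1/2}+(g_n/n-\theta)^2\big)\longrightarrow0 .
\]
\end{corollary}

Thus every $r_n=o(\log n)$ is allowed if $g_n=\theta n+O(n^{1-\varepsilon})$, but not if we only know that $g_n/n\to\theta$.

Past the threshold the ball has cycles, but it still has a simple description. Put $\tau=\beta/(2n)$, and for $d\ge0$ let $u(d)$ be the largest solution in $(0,1)$, if there is one, of
\begin{equation}\label{eq:u}
\frac{\xi(1-\xi)}{u(1-u)}+\frac{\tau d}{u^2}=1 .
\end{equation}
Start with a vertex carrying $\Geom(\xi)-1$ half-edges, placed in a queue in their cyclic order, the first being the root. At each step, remove the first half-edge from the queue, let $d$ be the number that remain, and let $u=u(d)$.
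\begin{itemize}
\item With probability $\tau d/u^2$, pair it with a uniform element of the queue, which is also removed.
\item Otherwise join it to a new vertex carrying $\Geom(1-u)-1$ further half-edges, which are appended to the queue in their cyclic order.
\end{itemize}
Stop when the queue is empty, when $u(d)$ is undefined, or after $n$ steps, and discard the unpaired half-edges. Let $G_{g,n}$ be the resulting map, conditioned to have at least $\sqrt n$ edges.

\begin{thm}\label{thm:beyond}
Assume $g_n/n\to\theta\in(0,1/2)$ and $\mu^{r_n}=o(n)$, with $\mu$ given by \eqref{eq:param}. Then
\[
\dTV\big(B_{r_n}(U_{g_n,n}),B_{r_n}(G_{g_n,n})\big)\xrightarrow[n\to\infty]{}0 .
\]
\end{thm}

The proofs start from the two tools used in \cite{ACCR}: the bijection of Chapuy, F\'eray and Fusy \cite{CFF}, and a surgery that contracts a neighborhood of the root. Section~\ref{sec:enum} derives from the bijection an exact count and an estimate that is uniform in the genus. In Section~\ref{sec:local}, the surgery turns these into a formula for the likelihood ratio between the map and the tree, which yields Theorem~\ref{thm:main} and Corollary~\ref{cor:theta}. Theorem~\ref{thm:beyond} is proved in Section~\ref{sec:beyond}. Unless stated otherwise, $c$, $C$ and the constants implicit in $O(\cdot)$ and $\asymp$ are absolute. We write $N=n+1$.

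\section{Enumeration and vertex degrees}\label{sec:enum}

Consider a plane tree with $n$ edges and a permutation of its vertices having $s$ cycles, all of odd length. The \emph{underlying graph} of this pair is obtained by merging the vertices of each cycle. A {\bf $C$-decorated tree} is such a pair with a sign attached to each cycle.

\begin{thm}[\cite{CFF}]\label{thm:bij}
There is a bijection, preserving the underlying graph, between $2^{n+1}$ copies of $\cU_{g,n}$ and the set of $C$-decorated trees with $n$ edges and $n+1-2g$ cycles.
\end{thm}

We use it to count maps by vertex degrees. Formulas of this kind go back to Goupil and Schaeffer \cite{GS}. Let
\[
P_d(z)=\sum_{j\text{ odd}}\binom dj z^j=\frac{(1+z)^d-(1-z)^d}2,
\]
\[
F(x,z)=\sum_{d\ge1}\frac{x^d}dP_d(z)=\frac12\log\frac{1-x(1-z)}{1-x(1+z)}
=\operatorname{arctanh}\frac{xz}{1-x}.
\]

\begin{lemma}\label{lem:degrees}
Let $d_1,\dots,d_s\ge1$ have sum $2n$. The number of maps in $\cU_{g,n}$ with vertices labelled $1,\dots,s$, such that vertex $i$ has degree $d_i$, is
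\[
2\cdot4^{-g}\,n!\;[z^{n+1}]\prod_{i=1}^s\frac{P_{d_i}(z)}{d_i}.
\]
\end{lemma}

\begin{proof}
There are $(n-1)!/\prod(D_i-1)!$ trees on $n+1$ labelled vertices with degrees $(D_i)$. Choosing cyclic orders and a root gives $2\cdot n!$ labelled plane trees, whatever the degrees. Cut the labels into consecutive blocks of odd sizes $j_1,\dots,j_s$, and make each block a cycle. This produces every tree with a permutation having labelled cycles of these lengths exactly $\prod j_i$ times. The degrees in block $i$ can be chosen to sum to $d_i$ in $\binom{d_i-1}{j_i-1}=\frac{j_i}{d_i}\binom{d_i}{j_i}$ ways. Now sum over $(j_i)$. The factor $2^{s-n-1}=4^{-g}$ comes from Theorem~\ref{thm:bij}.
\end{proof}

For $m\ge1$ let $A(m,i)=[y^{m+2i}](\operatorname{arctanh}y)^m$. Then
\begin{equation}\label{eq:coeff}
[x^\ell z^{m+2i}]F^m=A(m,i)\binom{\ell-1}{m+2i-1},
\end{equation}
where binomial coefficients with a negative entry are zero. Summing Lemma~\ref{lem:degrees} over the degrees gives the classical formula
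\begin{equation}\label{eq:total}
\#\cU_{g,n}=2\cdot4^{-g}\frac{n!}{s!}[x^{2n}z^{n+1}]F^s=4^{-g}\frac{(2n)!}{n!\,s!}A(s,g).
\end{equation}

Following \cite{ACCR}, we interpret $A$ through a random walk. Suppose $g\ge1$, and let $S_m$ be the sum of $m$ independent copies of a variable $Y\ge0$ with law
\begin{equation}\label{eq:Y}
\P(Y=i)=\frac2\gamma\,\frac{\beta^{2i+1}}{2i+1}
=\frac1\gamma\int_0^\gamma\Big(1-\tanh^2\frac y2\Big)\tanh^{2i}\frac y2\;dy .
\end{equation}
Since $2\beta/\gamma=(1-\beta^2)N/s$, we have for $0\le q<s$ and $h\ge0$
\begin{equation}\label{eq:rho}
\frac{A(s-q,g-h)}{A(s,g)}=\Big(\frac{(1-\beta^2)N}s\Big)^q\beta^{2h}\rho(q,h),
\qquad \rho(q,h):=\frac{\P(S_{s-q}=g-h)}{\P(S_s=g)} .
\end{equation}
For $g=0$ the first identity holds with $\rho=1$ and $0^0=1$.

The first two moments of $2Y+1$ are $N/s$ and $(N/s)\cosh\gamma$. Hence $\E Y=g/s$ and
\[
v:=s\operatorname{Var}Y=\frac N4\Big(\cosh\gamma-\frac{\sinh\gamma}\gamma\Big)=\frac N2\Big(a-\frac gs\Big),
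\qquad a:=\frac{\beta^2}{1-\beta^2}=\frac{(\mu-1)^2}{4\mu}.
\]
We shall often use the bounds
\begin{equation}\label{eq:orders}
s\ge N/\mu,\qquad g\asymp n\beta^2,\qquad a\asymp\beta^2\mu,\qquad v\asymp g\mu,\qquad s\,\E Y^3\le Cg\mu^2 .
\end{equation}
The first four follow from the explicit expressions in $\gamma$. The last holds because \eqref{eq:Y} exhibits $Y$ as a mixture of geometric variables with means at most $\mu$.

\begin{lemma}\label{lem:rho}
Let $n$ exceed a suitable absolute constant, and assume $g\ge1$ and $\mu\le n^{2/3}$. For $0\le q\le s/4$ and $h\ge0$ we have $\rho(q,h)\le C$ and
\begin{equation}\label{eq:rho1}
\rho(q,h)=\exp\Big(-\frac{(h-gq/s)^2}{2v}\Big)+O\Big(\frac qs+\frac hg\Big).
\end{equation}
If in addition $\beta\le1/2$ and $q\ge1$, then
\begin{equation}\label{eq:rho2}
\rho(q,h)\le1+Cq/s+Ch\mathbf 1_{h\ge2}/g .
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi(t)=\E e^{\mathrm it(Y-g/s)}$ for $|t|\le\pi$. The geometric law indexed by $y$ in \eqref{eq:Y} has a characteristic function of modulus $(1+\sinh^2y\,\sin^2(t/2))^{-1/2}$. For $y\ge\gamma-\min(1,\gamma/2)$ we have $\sinh y\ge c\beta\mu$. Keeping only these $y$, we get
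\[
s(1-|\psi(t)|)\ge c\,\frac n\mu\min(1,\beta^2\mu^2t^2)\ge c\min(n^{1/3},vt^2).
\]
So $|\psi(t)|^{s/2}$ and $e^{-vt^2/4}$ are both at most $K(t):=e^{-cvt^2}+e^{-cn^{1/3}}$. As $v\le Cn^2$, we have $\int_{-\pi}^\pi|t|^iK(t)\,dt\le Cv^{-(i+1)/2}$ for $0\le i\le4$. Taylor's formula and \eqref{eq:orders} give
\begin{equation}\label{eq:taylor}
|\psi^s-e^{-vt^2/2}|\le Cv\mu|t|^3K(t),\qquad
|\psi^{s-q}-\psi^s|\le\frac qs\,vt^2K(t).
\end{equation}
For real $\Delta$ write
\[
I(\Delta):=\int_{-\pi}^\pi\psi(t)^se^{\mathrm it\Delta}dt=\sqrt{2\pi/v}\;e^{-\Delta^2/(2v)}+J(\Delta).
\]
Comparing with the Gaussian integral by means of \eqref{eq:taylor}, and using $|e^{\mathrm it\Delta}-1|\le|t\Delta|$, we find
\[
|J(0)|\le C\mu/v,\qquad |J(\Delta)-J(0)|\le C\mu|\Delta|v^{-3/2}.
\]

We claim that $I(0)=2\pi\P(S_s=g)\ge cv^{-1/2}$. This follows from the bound on $J(0)$ if $g/\mu$ exceeds a large constant. Otherwise $g\le Cn^{2/3}$, so $\mu\le2$, so $g$ is bounded. Then $\P(Y=1)\asymp1/s$ and $\P(Y\ge1)\le g/s$, whence $\P(S_s=g)\ge\binom sg\P(Y=1)^g\P(Y=0)^{s-g}\ge c$. This proves the claim.

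With $\Delta=h-gq/s$, Fourier inversion gives $\rho(q,h)=I(0)^{-1}\int_{-\pi}^\pi\psi^{s-q}e^{\mathrm it\Delta}dt$. This is at most $C$, and by \eqref{eq:taylor} it equals $I(\Delta)/I(0)+O(q/s)$. Since $1-e^{-x^2/2}\le|x|$,
\[
\frac{I(\Delta)}{I(0)}-e^{-\Delta^2/(2v)}
=\frac{J(\Delta)-J(0)+J(0)(1-e^{-\Delta^2/(2v)})}{I(0)}
=O\Big(\frac{\mu|\Delta|}v\Big)=O\Big(\frac{|\Delta|}g\Big),
\]
and \eqref{eq:rho1} follows.

The bound \eqref{eq:rho2} is contained in \eqref{eq:rho1} unless $h=1$ and $gq<s$. In that case let $p_i^*=i\P(Y=i)/\E Y$. By exchangeability, $g\P(S_{m+1}=g)=(m+1)\sum_ii\P(Y=i)\P(S_m=g-i)$. Taking $m=s-q$ gives
\[
\sum_{i\ge1}p_i^*\rho(q,i)=\frac s{s-q+1}\,\rho(q-1,0)\le1+\frac{Cq}s .
\]
By \eqref{eq:rho1}, $\rho(q,i)\ge1-Ci^2/g$. Moreover $\sum_{i\ge2}i^2p_i^*\le C\beta^2\le Cg/s$ and $p_1^*\ge c$. Hence $\rho(q,1)\le1+Cq/s$.
\end{proof}

\section{The local limit at growing radii}\label{sec:local}

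\subsection{Surgery}

We encode a map by the rotation $\sigma$ of the half-edges around the vertices and the involution $\alpha$ that pairs them. Its faces are the cycles of $\sigma\alpha$. A {\bf pattern} $\pat$ is a finite connected rooted structure of the same kind in which $\alpha$ may have fixed points, called \emph{free} half-edges. We write $\pat\subset m$ if the half-edges of $\pat$ inject into those of $m$ in a way that respects the root, the rotation and the edges of $\pat$. Such an injection is unique. Nothing is required of the partners in $m$ of the free half-edges.

The next lemma extends the surgery of \cite{ACCR} to patterns with cycles. Even for trees it matters that we use free half-edges rather than leaves: two of them may lead to the same vertex, and the probability of this is of the order of the quantity we want to estimate.

\begin{lemma}\label{lem:surgery}
Let $\pat$ have $q<s$ vertices, $k<n$ edges, and $f$ faces containing $d_1,\dots,d_f\ge1$ free half-edges. Put $d=\sum d_i$, $n_1=n-k$ and $s_1=s-q$. Then
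\[
\#\{m\in\cU_{g,n}:\pat\subset m\}
=2^{s_1+f-n_1-1}\frac{(n_1-1)!}{s_1!}\,[x^{2n_1-d}z^{n_1+1}]\;F(x,z)^{s_1}\prod_{i=1}^fP_{d_i}(z).
\]
\end{lemma}

\begin{proof}
Fix a marked free half-edge in each face of $\pat$. Given a map $m\supset\pat$, delete the edges and vertices of $\pat$. Attach the free half-edges of its $i$th face to a new vertex $v_i$, in the cyclic order in which that face visits them. The new face permutation is the first return map of the old one to the remaining half-edges. Every face of $m$ contains a remaining half-edge, since otherwise it would be a face of $\pat$ without free half-edges. So the number of faces is preserved. A structure with one face is connected, and the operation can be reversed.

We thus obtain a bijection with the unrooted unicellular maps having $n_1$ edges and $s_1+f$ vertices, among which are distinguished vertices $v_1,\dots,v_f$ of degrees $d_1,\dots,d_f$, each with a marked half-edge. To count these, sum Lemma~\ref{lem:degrees} over the other $s_1$ degrees, multiply by $\prod d_i$ for the marks, and divide by $2n_1\cdot s_1!$ to forget the root and the other labels.
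\end{proof}

For the rest of this section, $\pat$ is a tree pattern with $q$ vertices and $d\ge1$ free half-edges. Let $\eta(d)=\sum_{i=0}^{d-1}\mu^{-i}$. The extinction probability of $T_\xi$ is $1/\mu$, so, as in \cite{ACCR},
\begin{equation}\label{eq:tree}
\P(\pat\subset\Tinf_\xi)=\eta(d)\,\P(\pat\subset T_\xi)=\eta(d)\,\xi^q(1-\xi)^{q-1+d}=\sum_{h\ge0}w(\pat,h),
\end{equation}
where
\[
w(\pat,h)=2^{1-d-2q}\binom d{2h+1}(1-\beta^2)^q\beta^{2h}.
\]
Write $b(m,i)=2^{-m}\binom mi$. For $q<s$, Lemma~\ref{lem:surgery} with $f=1$ and $k=q-1$, together with \eqref{eq:coeff}, \eqref{eq:total} and \eqref{eq:rho}, gives
\begin{align}
\P(\pat\subset U_{g,n})
&=\frac{n!\,s!\,(n-q)!}{(2n)!\,(s-q)!}\sum_{h\ge0}\binom d{2h+1}\binom{2n+1-2q-d}{n-q-2h}\frac{A(s-q,g-h)}{A(s,g)}\notag\\
&=\sum_{h\ge0}w(\pat,h)\,L(q,d,h),\label{eq:map}
\end{align}
where
\[
L=\Pi_1\Pi_2\,\rho(q,h),\qquad
\Pi_1=\prod_{i=0}^{q-1}\frac{1-i/s}{1-(i+1)/N},\qquad
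\Pi_2=\frac{b(2n+1-2q-d,\;n-q-2h)}{b(2n,n)} .
\]
If $q\le s/4$ and $d\le n$, then
\begin{equation}\label{eq:Pi}
\Pi_1=e^{-gq^2/(sN)}+O\Big(\frac qs\Big),\qquad
\Pi_2=e^{-(d-1-4h)^2/(4N)}+O\Big(\frac{q+d}n\Big).
\end{equation}
For the first estimate, write $\Pi_1=(1-q/N)^{-1}\prod_{i<q}\big(1-\frac{2gi}{s(N-i)}\big)$. Minus the logarithm of the last product lies between $\frac{gq(q-1)}{sN}$ and $1+Cq/s$ times this value. For the second, use the local limit theorem for the symmetric binomial law \cite[Chap.~VII]{Petrov}:
\[
b(m,i)=\sqrt{2/(\pi m)}\,\big(e^{-(m-2i)^2/(2m)}+O(1/m)\big)\quad\text{uniformly in }i\in\mathbb Z.
\]
In both cases we also use $|e^{-x(1+y)}-e^{-x}|\le y$ for $x,y\ge0$.

\subsection{Comparing explorations}

We reveal maps one edge at a time, in the spirit of the peeling process \cite{Budd,BCP}. An {\bf exploration} $\cE$ starts from the root vertex with its half-edges. At each step a deterministic rule, applied to the current tree pattern, either stops and outputs the pattern, or selects a free half-edge. If this half-edge leads to a new vertex, the vertex is added with all its half-edges. If it closes a cycle, or if at any time no free half-edge is left, the output is a failure symbol $\dagger$. For a possible output $\pat\ne\dagger$, we have $\cE(m)=\pat$ if and only if $\pat\subset m$. To \emph{truncate} $\cE$ at $q_0$ is to stop it at the latest when it has $q_0$ vertices.

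An exploration of $\Tinf_\xi$ never fails, and we only consider those that stop almost surely. Let $(\pat,h)$ be the output together with a mark, with joint law $w$. Expectations involving $q,d,h$ refer to this law.

\begin{lemma}\label{lem:moments}
Let $R=d-1-(\mu-1)q$ and $p=\beta/(1+\beta)=(1-1/\mu)/2$. Then
\begin{equation}\label{eq:m1}
\E d\le C\mu\,\E q,\qquad \E R^2\le C\mu^2\,\E q,\qquad
\E\big[(2h+1-pd)^2\,\big|\,\pat\big]\le C(1+pd).
\end{equation}
If $q$ is bounded, then also
\begin{equation}\label{eq:m2}
\E h=a\,\E q,\qquad \E(h-aq)^2=a(1+a)\,\E q .
\end{equation}
\end{lemma}

\begin{proof}
Let $D_i$ be the number of free half-edges when $i$ vertices are known, with $D_0=1$, and let $R_i=D_i-1-(\mu-1)i$. By \eqref{eq:tree}, given the past and $D_i=D$, the next vertex has $\ell$ children with probability $\xi(1-\xi)^\ell\eta(D-1+\ell)/\eta(D)$. The mean of $\ell-\mu$ is therefore $(\mu-1/\mu)/(\mu^D-1)\in[0,2/D]$, read as $2/D$ if $\mu=1$. The second moment of $\ell$ is at most $C\mu^2$, because
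\[
\eta(D-1+\ell)/\eta(D)\le\eta(\ell+1)\le\min\big(\ell+1,\;\mu/(\mu-1)\big).
\]
Since $R_i\le D_i$, each step increases $R_i^2$ by at most $C\mu^2$ in conditional mean, and $D_i$ by at most $\mu+1$. Optional stopping and Fatou's lemma give the first two bounds.

The remaining claims are trivial for $\beta=0$, where $h=0$. Otherwise, given $\pat$, the variable $2h+1$ is binomial with parameters $(d,p)$, conditioned to be odd. The conditioning has probability $(1-(1-2p)^d)/2\ge c\min(1,pd)$, which gives the third bound. Finally, for a fixed rule with $q$ bounded, $\sum w(\pat,h)=1$ holds for every $\beta\in(0,1)$. The left side is a finite sum of polynomials times convergent power series in $\beta^2$. Differentiating once and twice in $\beta^2$ gives $\E(h-aq)=0$ and $\E(h-aq)^2=\E(h+a^2q)$, which is \eqref{eq:m2}.
\end{proof}

Let $\cL=\P(\pat\subset U_{g,n})/\P(\pat\subset\Tinf_\xi)$, viewed as a function of the random output $\pat$. Then
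\begin{equation}\label{eq:TV}
\dTV\big(\cE(U_{g,n}),\cE(\Tinf_\xi)\big)=\E(1-\cL)_+,\qquad
\P\big(\cE(U_{g,n})=\dagger\big)=1-\E\cL .
\end{equation}

\begin{prop}\label{prop:LR}
Assume $\mu\le n^{2/3}$ and $\E q<\infty$. Put $\varepsilon=\mu\,\E q/n$ and $\kappa=(1+\mu)(1-1/\mu)^2/(4n)$. Then
\[
\E\big|\cL-e^{-\kappa q^2}\big|\le C\Big(\varepsilon+\sqrt{\varepsilon\min(1,\kappa\,\E q^2)}\Big).
\]
\end{prop}

\begin{proof}
The left side is at most $2$ and $\varepsilon\ge1/n$, so we may take $n$ large. Suppose first that $q\le q_0:=\lfloor n/(4\mu)\rfloor$ always. Then $q\le s/4$, and $\cL=\E[L\mid\pat]$ by \eqref{eq:map}. It suffices to bound $\E|L-e^{-\kappa q^2}|$.

Let $\Sigma$ be a sum of $q_0$ independent copies of $\Geom(\xi)-1$. By \eqref{eq:tree}, the inequality $\eta(d)\le d$ and Chernoff's bound,
\[
\P(d>n)\le\E[\Sigma;\Sigma>n]\le Cne^{-cn/\mu}.
\]
As $L\le C\sqrt n$, the event $\{d>n\}$ contributes $O(1/n)$. On $\{d\le n\}$, Lemma~\ref{lem:rho} and \eqref{eq:Pi} give
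\[
L=e^{-|X|^2}+O\Big(\frac qs+\frac dn+\frac hg\Big),\qquad
X=\Big(q\sqrt{\frac g{sN}},\ \frac{d-1-4h}{2\sqrt N},\ \frac{h-gq/s}{\sqrt{2v}}\Big).
\]
(For $g=0$, the term $h/g$ and the last coordinate are read as $0$.) The error term has mean $O(\varepsilon)$, by Lemma~\ref{lem:moments} and \eqref{eq:orders}.

Let $X^*$ be obtained from $X$ by replacing $h$ with $aq$ and $d-1$ with $(\mu-1)q$. Since $\mu-1-4a=1-1/\mu$ and $2v=N(a-g/s)$,
\[
|X^*|^2=\frac{q^2}N\Big(\frac gs+\frac{(1-1/\mu)^2}4+a-\frac gs\Big)=\frac nN\,\kappa q^2 ,
\]
so that $e^{-|X^*|^2}=e^{-\kappa q^2}+O(1/n)$. Furthermore
\[
X-X^*=\Big(0,\ \frac{R/\mu+2p(d-1)-4h}{2\sqrt N},\ \frac{h-aq}{\sqrt{2v}}\Big),
\]
and Lemma~\ref{lem:moments} with \eqref{eq:orders} shows that $\E|X-X^*|^2\le C\varepsilon$. The required bound now follows from the Cauchy-Schwarz inequality and
\[
\big|e^{-|X|^2}-e^{-|X^*|^2}\big|\le\min\big(|X-X^*|,\ |X-X^*|^2+2|X^*|\,|X-X^*|\big).
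\]

In general, let $\cL'$ be the likelihood ratio of the exploration truncated at $q_0$. It equals $\cL$ on $\{q<q_0\}$. Also $\E[\cL;q\ge q_0]\le\E[\cL';q\ge q_0]$, because these are the probabilities of two nested events for $U_{g,n}$. Hence
\[
\E|\cL-e^{-\kappa q^2}|\le\E|\cL'-e^{-\kappa\min(q,q_0)^2}|+2\P(q\ge q_0),
\]
and $\P(q\ge q_0)\le C\varepsilon$ by Markov's inequality.
\end{proof}

\subsection{Identifying the profile}

Let $Z_i$ be the size of generation $i$ in $\Tinf_\xi$. Generation $i$ of $T_\xi$ is nonempty with probability $\mu^i/H_i$, and its size then has law $\Geom(1/H_i)$ \cite[Section I.4]{AN}. Therefore
\begin{equation}\label{eq:Z}
\P(Z_i=d)=\frac{\mu^i}{H_i^2}\Big(1-\frac1{H_i}\Big)^{d-1}\eta(d).
\end{equation}
This is the law of an independent sum $\Geom(1/H_i)+\Geom(\mu^i/H_i)-1$.

Let $\cE_r$ be the breadth-first exploration that stops when all free half-edges are attached at height $r$. On $\Tinf_\xi$ it gives $q=Z_0+\dots+Z_r$ and $d=Z_{r+1}$. An output other than $\dagger$ determines $B_r$, so $\delta\le\E(1-\cL)_+$. If $g\ge1$, then $\cE_r(U_{g,n})=\dagger$ exactly when the ball is not a tree, so $\pc=1-\E\cL$.

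\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and of the upper bound in (i)]
If $\mu>n^{2/3}$, then $\lambda\mu^{-r/2}\ge1/4$ and there is nothing to prove. Otherwise we apply Proposition~\ref{prop:LR} to $\cE_r$. By \eqref{eq:Z} and $H_i\le\mu^{i-r}H_r$,
\[
\E q\le2\sum_{i\le r}H_i\le2H_r^2\mu^{-r},\qquad\text{so}\qquad\varepsilon\le C\lambda\mu^{-r}.
\]
Next, $\kappa q^2=\lambda V^2$, where
\[
V=\frac{(\mu-1)q}{\mu H_r}=\frac{Z_{r+1}-1-R}{\mu H_r}.
\]
By \eqref{eq:m1}, $\|R\|_2\le C\mu H_r\mu^{-r/2}$. By \eqref{eq:Z}, $Z_{r+1}-1$ is a sum of two geometric variables on $\{0,1,\dots\}$, with means $\mu H_r$ and $H_r\mu^{-r-1}$. The first can be written $\lfloor W/\log(1+1/(\mu H_r))\rfloor$ with $W$ a standard exponential variable, and then differs from $\mu H_rW$ by at most $W+1$. It follows that
\begin{equation}\label{eq:VW}
\|V-W\|_2\le C\mu^{-r/2}.
\end{equation}
Hence $\kappa\E q^2\le C\lambda$, and $\E e^{-\kappa q^2}$ differs from $\E e^{-\lambda W^2}=1-\Phi(\lambda)$ by at most $\lambda\E|V^2-W^2|\le C\lambda\mu^{-r/2}$.

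By Proposition~\ref{prop:LR}, both quantities in \eqref{eq:TV} equal $\Phi(\lambda)+O(\lambda\mu^{-r/2})$. Since $\Phi(\lambda)\le2\lambda$, we get $\pc\le\delta\le C\lambda$, which also settles (ii) for $g=0$. For $g\ge1$, (ii) follows from $1-\E\cL=\pc\le\delta\le\E(1-\cL)_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
We may pass to subsequences. Suppose first that $g\to\infty$. If $\mu^r$ is bounded, then $r=O(1/\beta)$, so $\lambda=O(r^2/n)=O(1/g)$ and (ii) applies. It also applies if $\mu^r\to\infty$ and $\lambda$ is bounded. It remains to show that $\pc\to1$ when $\mu^r\to\infty$ and $\lambda\to\infty$.

If $\mu>n^{2/3}$, then $s=O(n^{1/3}\log n)$. The ball can only be a tree if the root degree is less than $s$, and at most $s^2$ half-edges belong to vertices of such degree. By invariance under re-rooting, $1-\pc\le s^2/(2n)\to0$.

If $\mu\le n^{2/3}$, then $\mu/g\to0$, since either $\mu\le2$ or $g\asymp n$. Fix $M>0$ and truncate $\cE_r$ at $q_1=\lceil M/\sqrt\kappa\rceil$. As $\kappa\asymp\mu g/n^2$, the truncated exploration has $\varepsilon\le\mu/n+CM\sqrt{\mu/g}\to0$. It does not fail if the ball is a tree. By \eqref{eq:VW}, $\lambda V^2\to\infty$ in probability, so Proposition~\ref{prop:LR} gives
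\[
1-\pc\le\E e^{-\min(\lambda V^2,M^2)}+o(1)=e^{-M^2}+o(1).
\]
Since $M$ is arbitrary, $\pc\to1$.

Finally, suppose that $g$ is bounded and $\lambda\to\infty$. Then $\gamma=O(n^{-1/2})$, which forces $r/\sqrt n\to\infty$. By \eqref{eq:Z}, $\P(Z_i\le yi)\le y$ for all $y>0$. By Markov's inequality, with probability at least $1-2y$ we have $Z_i>yi$ for at least half of the $i\in[r/2,r]$. So $B_r(\Tinf_\xi)$ has more than $n$ edges with high probability, and $\delta\to1$.
\end{proof}

\subsection{The case of slow growth}

When $\mu^r$ is bounded, (ii) gives no lower bound on $\delta$. We obtain one by showing that balls with an unusually large boundary are less likely in the map than in the tree.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}(i)]
Suppose that $\delta/\min(1,\lambda)\to0$ along a sequence. For fixed $(n,g)$, the distance $\delta$ is positive and nondecreasing in $r$, so $n\to\infty$. By (iii), $\lambda$ is bounded. By (ii) and $\Phi(\lambda)\asymp\min(1,\lambda)$, so is $\mu^r$. From now on constants may depend on these two bounds. We have $\lambda\asymp r^2/n$ and $\delta=o(r^2/n)$.

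The inverse of the root degree has mean $s/(2n)$ in $U_{g,n}$, by re-rooting. In $\Tinf_\xi$ it has mean $\gamma/(2\sinh\gamma)=s/(2N)$, by \eqref{eq:tree}. So $\delta\ge s/(2nN)\ge c/n$, and therefore $r\to\infty$. Replacing $r$ by a fraction of itself that tends to $0$ slowly enough, we may assume in addition that $r^2/n\to0$. Passing to a subsequence, we may also assume that $\beta r\to\omega\in[0,\infty)$.

The ball $B_r$ determines the output of $\cE_{r-1}$. Hence $\delta\ge\E(1-\cL)_+$ for this exploration, in which $d=Z_r$ and $q=\sum_{i<r}Z_i$. Fix $M\ge1$; the constants below do not depend on it. By \eqref{eq:Z}, we have $\P(Mr\le d\le2Mr)\ge e^{-CM}$, and $\E e^{cZ_i/r}\le C$ for $i\le r$. By convexity $\E e^{cq/r^2}\le C$. So for a suitable $C_1$ the event
\[
\Omega=\{Mr\le d\le2Mr,\ q\le C_1Mr^2\}
\]
has probability at least $e^{-CM}/2$. On $\Omega$ we have $q=o(n)$ and $|d-1-4h|\le d=o(\sqrt n)$. For large $n$, \eqref{eq:rho2} and \eqref{eq:Pi} then yield
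\[
L\le1-\frac{(d-1-4h)^2}{8n}+\frac{CMr^2}n+\frac{Ch\mathbf 1_{h\ge2}}g ,
\]
where the last term is absent if $g=0$.

By \eqref{eq:m1}, $\E[h\mid\pat]\le C(1+\beta d)=o(d)$. Also $\P(h=i\mid\pat)\le(\beta d)^{2i}/(2i+1)!$. Together these give $\E[h\mathbf 1_{h\ge2}\mid\pat]\le C\min(\beta d,(\beta d)^4)$. Averaging over $h$, with Jensen's inequality and $g\asymp n\beta^2$, we find that on $\Omega$, for large $n$,
\[
\cL\le1-\frac{M^2r^2}{16n}+\frac{CMr^2}n+\frac Cn\min\Big(\frac d\beta,\ \beta^2d^4\Big).
\]
The last term is $o(r^2/n)$ if $\omega=0$, and at most $CMr^2/(\omega n)$ if $\omega>0$. In either case, a large fixed $M$ gives $\cL\le1-r^2/n$ on $\Omega$. This contradicts $\delta=o(r^2/n)$.
\end{proof}

\subsection{The limiting parameter}

\begin{proof}[Proof of Corollary~\ref{cor:theta}]
Here constants may depend on $\theta$. Write $r=r_n$ and $\delta'=\dTV(B_r(\Tinf_\xi),B_r(\Tinf_{\xi_\theta}))$. We claim that
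\begin{equation}\label{eq:twotrees}
\delta'\to0\quad\Longleftrightarrow\quad\mu_\theta^r(\mu-\mu_\theta)^2\to0 .
\end{equation}
Consider any truncation of $\cE_r$. By \eqref{eq:m2}, the relative entropy of the law $w$ with parameter $\beta_\theta$, with respect to the law with parameter $\beta$, is
\[
\E_\theta q\cdot\Big(\log\frac{1-\beta_\theta^2}{1-\beta^2}+\frac{\beta_\theta^2}{1-\beta_\theta^2}\log\frac{\beta_\theta^2}{\beta^2}\Big)=O\big(\mu_\theta^r(\mu-\mu_\theta)^2\big).
\]
Applying Pinsker's inequality and removing the truncation gives one implication.

Conversely, suppose that $\delta'\to0$ while $\mu_\theta^r(\mu-\mu_\theta)^2\ge c$ along a subsequence. Then $r\to\infty$. By the central limit theorem, $(Z_r-\mu Z_{r-1})/\sqrt{Z_{r-1}}$ in $\Tinf_\xi$ and $(Z_r-\mu_\theta Z_{r-1})/\sqrt{Z_{r-1}}$ in $\Tinf_{\xi_\theta}$ have the same Gaussian limit. As $\delta'\to0$, both statistics have this limit in $\Tinf_{\xi_\theta}$. Their difference $(\mu_\theta-\mu)\sqrt{Z_{r-1}}$ has a deterministic sign, so it must tend to $0$ in probability. This contradicts \eqref{eq:Z} and proves \eqref{eq:twotrees}.

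The right side of \eqref{eq:twotrees} implies $\mu^r\sim\mu_\theta^r$, and hence $\lambda\asymp\mu_\theta^{2r}/n$. Also $|\mu-\mu_\theta|\asymp|g_n/N-\theta|$. So the condition in the corollary is equivalent to having both $\lambda\to0$ and $\delta'\to0$. These suffice, by Theorem~\ref{thm:main}(i). Conversely, if the coupling exists then $\pc\to0$, so $\lambda\to0$ by Theorem~\ref{thm:main}(iii). Then $\delta\to0$, and $\delta'\to0$ by the triangle inequality.
\end{proof}

\section{Beyond the threshold}\label{sec:beyond}

In this section $g/n\to\theta\in(0,1/2)$, and constants may depend on $\theta$. Put $\nu=\xi(1-\xi)/\tau$ and
\[
\fd(u)=\frac{u^2}\tau-\frac{\nu u}{1-u},\qquad
\fn(u)=\frac{u^2-\xi^2}{2\tau},\qquad
\fs(u)=\nu\log\frac{1-\xi}{1-u}.
\]
These functions will track the numbers of free half-edges, unexplored edges and unexplored vertices. Equation \eqref{eq:u} reads $\fd(u)=d$. At $u_0=1-\xi$ we have $\fd=0$, $\fn=n$, $\fs=s+O(1)$ and $\tau\fd'=-\mu\beta$, while $\fd<0$ on $(u_0,1)$. So $u(d)\le u_0$ whenever it is defined. For a small $\varepsilon_0>0$, the function $u(\cdot)$ is smooth on $[0,\varepsilon_0n]$, with $u(0)=u_0$, $|u'|\asymp1/n$ and $u''=O(1/n^2)$.

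Fix $k=k_n$ with $\sqrt n\le k=o(n)$, and define $u_*$ by $\fn(u_*)=n-k$. Fix also $\zeta\in(1/\mu_\theta,1)$. Run the construction of $G_{g,n}$ without the conditioning. Let $D_i$ be the number of free half-edges after $i$ steps, with $D_{-1}=1$. The pattern after $k$ steps determines the whole history. In the notation of Lemma~\ref{lem:surgery}, we call it {\bf good} if
\[
\sum_{i=-1}^{k-1}(D_{i+1}-D_i)^2\le\varepsilon_nn,\qquad
|d-\fd(u_*)|+|s_1-\fs(u_*)|\le\varepsilon_n\sqrt n,\qquad
\sum_{j=1}^f\zeta^{d_j}\le\varepsilon_n .
\]

\begin{lemma}\label{lem:good}
If $\varepsilon_n\to0$ slowly enough, the construction stops within $n^{1/4}$ steps with probability $1/\mu+o(1)$, and it produces a good pattern after $k$ steps with probability $1-1/\mu+o(1)$.
\end{lemma}

\begin{proof}
The increments of $D$ are at least $-2$ and are dominated by independent $\Geom(\xi)$ variables. So the sum of their squares up to time $k$ has mean $O(k)$. This gives the first condition, and shows that $D$ stays below $\varepsilon_0n$ with high probability. We stop all the processes below when $D$ leaves $[1,\varepsilon_0n]$, and extend functions of $D$ linearly outside this interval.

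For the second condition we argue as in the differential equation method \cite{Wor}. A step with parameter $u$ creates a vertex with probability $\fs'(u)/\fn'(u)$, and its mean increment of $D$ is
\[
-2+\frac{\xi(1-\xi)}{u(1-u)^2}=-\frac{\fd'(u)}{\fn'(u)} .
\]
Let $Q_i$ be the number of vertices after $i$ steps. By Taylor's formula, the processes $\fn(u(D_i-1))+i$ and $\fs(u(D_i-1))+Q_i$ have increments of conditional mean $O(1/n)$ and variance $O(1)$. At time $k$ they are therefore within $O(\sqrt k)$ of $n$ and $s$ in probability. Unless they have been stopped, this gives $u(D_k-1)=u_*+O(\sqrt k/n)$ in probability, and hence the second condition.

The first $i_0=\lfloor n^{1/4}\rfloor$ steps can be coupled with the exploration of $T_\xi$, with failure probability $O(i_0^2/n)$. So the queue has emptied by time $i_0$ with probability $1/\mu+o(1)$. Otherwise, with high probability, the pattern has one face and $D_{i_0}\ge ci_0$.

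From time $i_0$ on, follow $\Theta=\sum_j\zeta^{d_j}$, summed over the faces of the current pattern, and stop if $\Theta\ge\zeta$. Until then every face has at least two free half-edges. There are three kinds of step.
\begin{itemize}
\item A new vertex multiplies one term by a factor of mean $\frac{1-u}{\zeta(1-u\zeta)}$. This is at most $1$ if $\zeta\ge(1-u)/u$, which holds when $\varepsilon_0$ is small.
\item A pairing between two faces merges them, and decreases $\Theta$.
\item A pairing inside face $j$ splits it into faces with $\ell$ and $d_j-2-\ell$ free half-edges. Each $\ell$ has probability $O(1/n)$, so the mean increase of $\Theta$ is $O(1/n)$.
\end{itemize}
The stopped value of $\Theta$ at time $k$ thus has conditional mean at most $\zeta^{ci_0}+O(k/n)=o(1)$. By Markov's inequality, with high probability the queue does not empty and the third condition holds.
\end{proof}

\begin{prop}\label{prop:good}
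Uniformly over good patterns $\pat$,
\[
\P(\pat\subset U_{g,n})\sim\frac{\tau^k\nu^q}{2n}\exp\int_0^d\log u(y)\,dy .
\]
\end{prop}

\begin{proof}
We evaluate the coefficient in Lemma~\ref{lem:surgery} by tilting at the point $(x,z)$ with $x(1+z)=u_*$ and $x(1-z)=\xi$. There $2x^2z=\tau n_1$ and $2F=\fs(u_*)/\nu$. Let $\Lambda$ be a random vector in $\mathbb Z^2$ with generating function $(y_1,y_2)\mapsto F(xy_1,zy_2)/F(x,z)$, and let $p_*=z/(1+z)$. Differentiating $F$ gives
\begin{equation}\label{eq:centre}
\fs(u_*)\,\E\Lambda=\big(2n_1-\fd(u_*),\ n_1-p_*\fd(u_*)\big).
\end{equation}
Let $\Lambda_1,\Lambda_2,\dots$ be independent copies of $\Lambda$. Independently, let $J$ be the sum of $f$ independent binomial variables with parameters $(d_j,p_*)$, each conditioned to be odd. The coefficient equals
\begin{equation}\label{eq:tilt}
x^{d-2n_1}z^{-n_1-1}F(x,z)^{s_1}\prod_jP_{d_j}(z)\cdot
\P\big(\Lambda_1+\dots+\Lambda_{s_1}=(2n_1-d,\ n_1+1-J)\big).
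\end{equation}

We have $(1-z)/(1+z)=\xi/u_*\to1/\mu_\theta<\zeta$. Hence $P_{d_j}(z)=\frac12(1+z)^{d_j}(1+O(\zeta^{d_j}))$, and the $j$th summand of $J$ has mean $p_*d_j+O(\zeta^{d_j})$ and variance $O(d_j)$. Since $\pat$ is good, $d=o(n)$, and it follows that $\prod_jP_{d_j}(z)\sim2^{-f}(1+z)^d$ and $J=p_*d+o(\sqrt n)$ in probability.

By \eqref{eq:centre}, the target in \eqref{eq:tilt} is then within $o(\sqrt n)$ of the mean of the sum, in probability. The lattice of $\Lambda$ is $\mathbb Z\times(2\mathbb Z+1)$, and the target has the right parity, because $J\equiv f \pmod 2$ and $q-k+f$ is even by Euler's formula. The law of $\Lambda$ has uniformly exponential tails and converges to a law with the same support. So the two-dimensional local central limit theorem holds uniformly, and the probability in \eqref{eq:tilt} is equivalent to $A_\theta/n$, with $A_\theta>0$ depending only on $\theta$. Thus
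\begin{align*}
\#\{m\in\cU_{g,n}:\pat\subset m\}
&\sim\frac{A_\theta}{2\beta n}\cdot\frac{(n_1-1)!}{(\tau n_1)^{n_1}}\cdot\frac{\fs(u_*)^{s_1}}{\nu^{s_1}s_1!}\;u_*^d\\
&\sim\frac{A_\theta}{2\beta n\sqrt{ns}}\;\tau^{-n_1}\nu^{-s_1}\,e^{\fs(u_*)-\fn(u_*)}\,u_*^d ,
\end{align*}
by Stirling's formula and $s_1=\fs(u_*)+o(\sqrt n)$.

By \eqref{eq:total}, the same computation with $k=q=f=d=0$ and $u_0$ in place of $u_*$ evaluates $\#\cU_{g,n}/(2n)$. Put $\chi(u)=\fs(u)-\fn(u)+\fd(u)\log u$. Dividing the two estimates gives
\[
\P(\pat\subset U_{g,n})\sim\frac{\tau^k\nu^q}{2n}\exp\Big(\chi(u_*)-\chi(u_0)+(d-\fd(u_*))\log u_*\Big).
\]
Since $\fs'-\fn'=-\fd/u$, we have $\chi'=\fd'\log u$, so $\chi(u_*)-\chi(u_0)=\int_0^{\fd(u_*)}\log u(y)\,dy$. The last term in the exponent is $\int_{\fd(u_*)}^d\log u(y)\,dy+o(1)$, because $d-\fd(u_*)=o(\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beyond}]
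Write $r=r_n$ and choose $k$ with $\mu^r+\sqrt n\ll k\ll n$. In the construction, a prescribed step with parameter $u$ and increment $\Delta$ of $D$ has probability $\tau\nu u^\Delta$ if it creates a vertex, and $\tau u^\Delta$ otherwise. This also applies to the creation of the root vertex. So a good pattern $\pat$ is produced with probability
\[
\tau^{k+1}\nu^q\prod_{i=-1}^{k-1}u(D_i-1)^{D_{i+1}-D_i}
\sim\tau^{k+1}\nu^q\exp\int_0^{d-1}\log u(y)\,dy
\sim\frac\beta{1-\xi}\,\P(\pat\subset U_{g,n}).
\]
The first equivalence holds because the error in the Riemann sum is $O(\frac1n\sum(D_{i+1}-D_i)^2)$. The second is Proposition~\ref{prop:good}.

Now $\beta/(1-\xi)=1-1/\mu$, and by Lemma~\ref{lem:good} this is asymptotically the probability of the conditioning that defines $G_{g,n}$. Under that conditioning, good patterns therefore have total probability $1-o(1)$, and each has probability $(1+o(1))\P(\pat\subset U_{g,n})$. If $U_{g,n}$ is revealed with the same queue, the pattern after $k$ steps is $\pat$ exactly when $\pat\subset U_{g,n}$. So the two patterns can be coupled to agree with high probability.

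The queue treats half-edges in order of distance from the root. In the construction, the expected number of half-edges queued at distance less than $r$ is at most $\mu+\dots+\mu^r=o(k)$. With high probability none of them is still free after $k$ steps, and then the common pattern determines both balls.
\end{proof}

\section{Questions and remarks}

\paragraph{Planarity.}
Let $I$ be the largest radius at which the ball in $U_{g,n}$ is a tree. Theorem~\ref{thm:main}(iii) says that $\P(I<r)=\Phi(\lambda)+o(1)$ whenever $g\to\infty$. In linear genus, $I-\frac12\log_\mu n$ is therefore tight. This sharpens the bound of \cite{Ray}, whose injectivity radius differs from $I$ by at most $1$. Moreover, every random tree is at total variation distance at least $\pc$ from the ball. So when $g\to\infty$, no other tree model improves on $\Tinf_\xi$ by more than $o(1)$.

\paragraph{Other explorations.}
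Proposition~\ref{prop:LR} is not specific to balls. When $1<\mu\le n^{2/3}$, any exploration that is run until it has $q$ vertices meets a cycle with probability $1-e^{-\kappa q^2}+O(\sqrt{\mu q/n})$, whatever rule it follows.

\paragraph{Open questions.}
Two points are not settled here.

\begin{open}
When $\mu^r$ stays bounded, Theorem~\ref{thm:main} gives the order of $\delta$ but not the constant. What is it? In particular, what is the limiting profile for fixed $g$ and $r\sim x\sqrt n$?
\end{open}

\begin{open}
Does Theorem~\ref{thm:beyond} extend to balls of volume $o(n)$ when $1\ll g\ll n$, or when $g/n\to1/2$?
\end{open}

\begin{thebibliography}{99}
\small

\bibitem{ACCR} O.~Angel, G.~Chapuy, N.~Curien and G.~Ray, \emph{The local limit of unicellular maps in high genus}, Electron. Commun. Probab. 18 (2013), no.~86.

\bibitem{AS} O.~Angel and O.~Schramm, \emph{Uniform infinite planar triangulations}, Comm. Math. Phys. 241 (2003), 191--213.

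\bibitem{AN} K.~B. Athreya and P.~E. Ney, \emph{Branching Processes}, Springer, 1972.

\bibitem{BS} I.~Benjamini and O.~Schramm, \emph{Recurrence of distributional limits of finite planar graphs}, Electron. J. Probab. 6 (2001), no.~23.

\bibitem{Budd} T.~Budd, \emph{The peeling process of infinite Boltzmann planar maps}, Electron. J. Combin. 23 (2016), P1.28.

\bibitem{BCP} T.~Budzinski, N.~Curien and B.~Petri, \emph{Universality for random surfaces in unconstrained genus}, arXiv:1902.01308.

\bibitem{CFF} G.~Chapuy, V.~F\'eray and \'E.~Fusy, \emph{A simple model of trees for unicellular maps}, J. Combin. Theory Ser. A 120 (2013), 2064--2092.

\bibitem{CKM} N.~Curien, I.~Kortchemski and C.~Marzouk, \emph{The mesoscopic geometry of sparse random maps}, arXiv:2112.10719.

\bibitem{EFLW} A.~Elvey Price, W.~Fang, B.~Louf and M.~Wallner, \emph{Bivariate asymptotics via random walks: application to large genus maps}, arXiv:2506.06924.

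\bibitem{GS} A.~Goupil and G.~Schaeffer, \emph{Factoring $n$-cycles and counting maps of given genus}, European J. Combin. 19 (1998), 819--834.

\bibitem{JL1} S.~Janson and B.~Louf, \emph{Short cycles in high genus unicellular maps}, arXiv:2103.02549.

\bibitem{JL2} S.~Janson and B.~Louf, \emph{Unicellular maps vs hyperbolic surfaces in large genus: simple closed curves}, arXiv:2111.11903.

\bibitem{Ker} G.~Kersting, \emph{On the height profile of a conditioned Galton-Watson tree}, arXiv:1101.3656.

\bibitem{Petrov} V.~V. Petrov, \emph{Sums of Independent Random Variables}, Springer, 1975.

\bibitem{Ray} G.~Ray, \emph{Large unicellular maps in high genus}, Ann. Inst. Henri Poincar\'e Probab. Stat. 51 (2015), 1432--1456.

\bibitem{Wor} N.~C. Wormald, \emph{Differential equations for random processes and random graphs}, Ann. Appl. Probab. 5 (1995), 1217--1235.

\end{thebibliography}

\end{document}
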